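\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\title{Motivic Multiple Zeta Values and the Denominators of the Generators $\sigma_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least possible denominator $N_m$ of a generator $\sigma_m=\ad_x^{m-1}y+\cdots$ of the Grothendieck--Teichm\"uller Lie algebra. We show that every prime $p$ divides $N_m$ to an order growing at least linearly in $m$, and that the last weight with a $p$-integral generator is exactly $p^2-p+1$. For every odd prime satisfying Vandiver's conjecture, we prove that $p$ divides $N_m$ if and only if $m-3p$ lies in the semigroup generated by $p-1$ and $p$, and we find the exact power when $p\geq\sqrt m+1$.
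\end{abstract}

\maketitle

\section{Introduction}

When a multiple zeta value (MZV)
$$\zeta(k_1,\ldots,k_r):=\sum_{n_1>\cdots>n_r>0}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},\qquad k_1\geq 2,$$
is expressed in terms of simpler ones, the coefficient of the single zeta value of the same weight $k_1+\cdots+k_r$ is usually not an integer.

\begin{example}\label{ex:intro}
In weights $5$ and $9$ we have
\begin{align*}
\zeta(3,2)&=-\tfrac{11}{2}\zeta(5)+3\zeta(2)\zeta(3),\\
\zeta(3,3,3)&=\tfrac13\zeta(9)-\tfrac12\zeta(3)\zeta(6)+\tfrac16\zeta(3)^3.
\end{align*}
\end{example}

In higher weight, such denominators depend on a choice of basis, but there is a part of them that no basis containing $\zeta(m)$ can avoid. For odd $m\geq3$, let $N_m$ be the largest integer such that $\zm(m)/N_m$ is, modulo products, an integer linear combination of motivic MZVs.

The same integer has a dual description. By Brown's theorem \cite{Brown} and the recent proof of the Deligne--Drinfeld conjecture \cite{OpenAI,Hirose,Willwacher}, the space of motivic MZVs modulo products and $\zm(2)$ is dual to Drinfeld's Lie algebra $\grt\subset\Q\langle x,y\rangle$, which is free on generators
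$$\sigma_m=\ad_x^{m-1}y+(\text{terms of higher degree in }y),\qquad m=3,5,7,\ldots.$$
Each $\sigma_m$ is determined only up to commutators, and $N_m$ is the least common denominator of its coefficients for the best possible choice. In particular, $\sigma_m$ can be chosen $p$-integral if and only if $p\nmid N_m$.

\begin{problem}\label{problem}
Which primes divide $N_m$, and to what power?
\end{problem}

The problem belongs to Ihara's programme of comparing the integral points of $\grt$, his stable derivation algebra, with the Lie algebra of the Galois action on the pro-$p$ fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ \cite{IharaICM,Ihara02}. Galois elements give $p$-integral points of $\grt$, and Ihara's construction of such elements bounds the $p$-adic valuation $v_p(N_m)$ from above. In the same spirit, Alekseev, Podkopaeva and \v{S}evera \cite{APS} bound the denominators of rational associators.

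A lower bound has to apply to all integral points, and it is not known in general that they all come from the Galois group. The Deligne--Drinfeld conjecture is a statement over $\Q$ and does not help here. At $p=2$, one can use Zagier's evaluation of $\zeta(2,\ldots,2,3,2,\ldots,2)$ \cite{Zagier}, and the integral results of Hirose \cite{Hirose} and Willwacher \cite{Willwacher} also concern this prime. At odd primes, the only general lower bound that we know of comes from Newton's formula, as in the second line of Example~\ref{ex:intro}. It says that $m/k$ divides $N_m$ for every divisor $k>1$ of $m$, and so gives nothing at primes not dividing $m$.

In this paper, we prove a lower bound at every prime which is positive exactly when Ihara's upper bound is. Recall that Vandiver's conjecture at $p$ asserts that $p$ does not divide the class number of the maximal real subfield of $\Q(\mu_p)$. It holds for all regular primes and for all $p<2^{31}$ \cite{HHO}.

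\begin{thm}\label{main}
Let $p$ be an odd prime, let $m\geq3$ be odd, and put
\begin{equation}\label{eq:ab}
a:=\left\lfloor\frac{m-3}{p-1}\right\rfloor,\qquad b:=\left\lfloor\frac{m-1}{p}\right\rfloor .
\end{equation}
\begin{enumerate}
\item We have $v_p(N_m)\geq a-b$.
\item The largest odd $m$ for which $p\nmid N_m$ is $m=p^2-p+1$.
\item Suppose that Vandiver's conjecture holds at $p$, or that $m\equiv1\pmod{p-1}$. Then
$$p\mid N_m\iff m=3p+i(p-1)+i'p\ \text{ for some integers }i,i'\geq0.$$
Moreover, $v_p(N_m)=a-b$ whenever no multiple of $p$ lies in the interval $(b,a]$, and in particular whenever $p\geq\sqrt m+1$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are unconditional. We also compute $v_2(N_m)$ from the results of Zagier and Willwacher, and deduce that $N_m$ grows at least exponentially. Thus the first question in Problem~\ref{problem} is answered at every prime satisfying Vandiver's conjecture. We do not answer the second in full: for a fixed odd $p$ and large $m$, the lower and upper bounds on the exponent differ asymptotically by the factor $1-1/p$.

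The proof looks only at words that are periodic of period $p$ apart from a single defect, such as $x^{p-1}y\cdots x^{p-1}y\cdot x^{r-1}y\cdot x^{p-1}y\cdots x^{p-1}y$, together with correction terms divisible by $p$. The stuffle relations express the sum of their coefficients in terms of the coefficient of $x^{m-1}y$. On the other hand, the sum is, up to a power of $p$, a matrix entry in a ring that is commutative modulo $1-e^{2\pi i/p}$, where each Lie bracket contributes a fractional power of $p$.

\section{Motivic background}

We first fix conventions. We write $\Lie_\Z\subset\Z\langle x,y\rangle$ for the free Lie ring. It is a direct summand of $\Z\langle x,y\rangle$, so a Lie polynomial with integer coefficients is an integer combination of iterated brackets of $x$ and $y$ \cite{Reutenauer}. The \emph{weight} of a word is its length, and its \emph{depth} is its degree in $y$. The coefficient of a word $w$ in $\psi$ is denoted $(\psi\mid w)$, and for a sequence $\mathbf k=(k_1,\ldots,k_j)$ of positive integers we put
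$$w(\mathbf k):=x^{k_1-1}y\cdots x^{k_j-1}y.$$

\begin{defn}[Drinfeld \cite{Drinfeld}]
The weight $m$ part $\grt_m$ of $\grt$ is the space of Lie polynomials $\psi(x,y)$ of weight $m$ over $\Q$ such that
\begin{gather*}
\psi(x,y)+\psi(y,x)=0,\\
\psi(x,y)+\psi(y,z)+\psi(z,x)=0,\qquad [y,\psi(x,y)]+[z,\psi(x,z)]=0\qquad(z=-x-y),\\
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).
\end{gather*}
Here the $t_{ij}=t_{ji}$ satisfy $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$.
\end{defn}

\begin{defn}
Let $\cD_m:=\grt_m\cap\Z\langle x,y\rangle$. For $\psi$ of weight $m$, put $c(\psi):=(\psi\mid x^{m-1}y)$. For odd $m\geq3$, the form $c$ is nonzero on $\grt_m$ \cite{Drinfeld}, and we define the positive integer $N_m$ by
$$c(\cD_m)=N_m\Z.$$
\end{defn}

Let us compare this with the definition in the introduction. For $m\geq 3$, let $\cL_m$ be the space of motivic MZVs of weight $m$ modulo products.

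\begin{thm}[Brown \cite{Brown}; OpenAI \cite{OpenAI}, see also \cite{Hirose,Willwacher}]\label{DD}
For $m\geq3$, the formula
$$\langle\psi,\zm(k_1,\ldots,k_j)\rangle=(-1)^j\,(\psi\mid w(k_1,\ldots,k_j))$$
defines a perfect pairing between $\grt_m$ and $\cL_m$. Their dimension is that of the weight $m$ part of a free Lie algebra with one generator in each odd weight at least $3$.
\end{thm}

By shuffle regularisation \cite{IKZ}, every coefficient of a Lie polynomial of weight at least $2$ is an integer combination of its coefficients at words beginning with $x$ and ending with $y$. Hence $\cD_m$ is the lattice dual to the $\Z$-span of the MZVs in $\cL_m$. It follows that $\zm(m)/N$ lies in this span if and only if $c(\cD_m)\subset N\Z$, so the two definitions of $N_m$ agree.

We use Theorem~\ref{DD} again only for $p=2$. For the lower bound, the one property of $\grt$ that we need is the following. Put $y_k:=-x^{k-1}y$, so that the nonempty words in $y_1,y_2,\ldots$ are, up to sign, the words ending in $y$. Give $\Q\langle y_1,y_2,\ldots\rangle$ the coproduct
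$$\Delta_*(y_k)=\sum_{i=0}^ky_i\otimes y_{k-i},\qquad y_0:=1.$$

\begin{thm}[Furusho \cite{Furusho}]\label{furusho}
Let $\psi\in\grt_m$, and let $\psi_Y$ be the sum of the terms of $\psi$ that end in $y$. Then $\psi_Y+\lambda y_1^m$ is primitive for $\Delta_*$, for some $\lambda\in\Q$.
\end{thm}

\section{Symmetric sums}

We will only use the commutative image of Theorem~\ref{furusho}.

\begin{defn}
For $\psi\in\Q\langle x,y\rangle$ of weight $m$, an integer $j\geq1$, and a power series $f(z)=\sum_{k\geq1}f_kz^k$ over a commutative $\Q$-algebra, put
$$S_j(\psi;f):=\sum_{k_1+\cdots+k_j=m}(\psi\mid w(k_1,\ldots,k_j))\,f_{k_1}\cdots f_{k_j}.$$
\end{defn}

The next statement is Hoffman's symmetric sum formula \cite{Hoffman}, taken modulo products. We write $[z^m]$ for the coefficient of $z^m$.

\begin{prop}\label{symmetric}
For $\psi\in\grt_m$ and $1\leq j<m$,
$$S_j(\psi;f)=\frac{c(\psi)}{j}\,[z^m]f(z)^j.$$
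\end{prop}

\begin{proof}
The coproduct $\Delta_*$ descends to the polynomial ring $\Q[y_1,y_2,\ldots]$, where the series $1+\sum_ky_kz^k$ is group-like. Hence the elements
$$L_n:=[z^n]\log\Big(1+\sum_{k\geq1}y_kz^k\Big)$$
are primitive. They are also polynomial generators of the ring, so every primitive element of weight $m$ is a multiple of $L_m$.

The coefficient of $y_m$ in $\psi_Y+\lambda y_1^m$ is $-c(\psi)$, and its coefficient in $L_m$ is $1$. By Theorem~\ref{furusho}, the commutative image of $\psi_Y+\lambda y_1^m$ is therefore $-c(\psi)L_m$. Comparing terms of degree $j<m$ in the $y_k$, we obtain
$$(-1)^j\sum_{k_1+\cdots+k_j=m}(\psi\mid w(\mathbf k))\,y_{k_1}\cdots y_{k_j}=-c(\psi)\frac{(-1)^{j-1}}{j}[z^m]\Big(\sum_{k\geq1}y_kz^k\Big)^j.$$
Now substitute $y_k=f_k$.
\end{proof}

\begin{example}
For $\sigma_3=[x,[x,y]]-[y,[y,x]]$, the terms ending in $y$ are $x^2y+2yxy-xy^2$. Thus $S_2(\sigma_3;f)=(2-1)f_1f_2=\frac12[z^3]f(z)^2$.
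\end{example}

\section{A divisibility property of Lie polynomials}

In this section $p$ is any prime. We construct series $f$ for which $S_j(\psi;f)$ is divisible by a high power of $p$, for every $\psi\in\Lie_\Z$.

\begin{defn}
Let $R:=\Z[u]/(u^p-1)$, and let $t$ be an indeterminate. To a $\Z$-linear map $\ell:R\to\Z[t]$ we attach the series
$$f_\ell(z):=\sum_{k\geq1}\ell\big((u-1)^{k-1}\big)z^k\in\Z[t][[z]].$$
\end{defn}

\begin{lem}\label{basis}
For each $1\leq r\leq p$, there is a $\Z$-linear map $\ell_r:R\to\Z$ with $f_{\ell_r}(z)\equiv z^r\pmod p$.
\end{lem}

\begin{proof}
The elements $(u-1)^{k-1}$ with $1\leq k\leq p$ form a $\Z$-basis of $R$. Let $\ell_1,\ldots,\ell_p$ be the dual basis. Since $(u-1)^p\in pR$, the coefficient of $z^k$ in $f_{\ell_r}$ is divisible by $p$ for all $k>p$.
\end{proof}

\begin{thm}\label{divisibility}
Let $\psi\in\Lie_\Z$ have weight $m$, let $j\geq1$, and let $\ell:R\to\Z[t]$ be $\Z$-linear. Then every coefficient of the polynomial $S_j(\psi;f_\ell)\in\Z[t]$ has $p$-adic valuation at least
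$$\frac{m-1}{p-1}-j.$$
\end{thm}

\begin{proof}
The depth $j$ part of $\psi$ again lies in $\Lie_\Z$, so we may assume that $\psi$ is homogeneous of depth $j$.

Let $\omega$ be a primitive $p$th root of unity, and put $\varpi:=1-\omega$ and $\mathcal O:=\Z[\omega][t]$. On the free $\mathcal O$-module with basis $(e_i)_{i\in\Z/p}$, consider the clock and shift matrices
$$Ue_i=\omega^ie_i,\qquad We_i=e_{i+1}.$$
They satisfy $UW=\omega WU$, so the $\mathcal O$-span $A$ of the monomials $U^\alpha W^\beta$ is a subring of the matrix ring $M_p(\mathcal O)$. We have
$$[U^\alpha W^\beta,U^{\alpha'}W^{\beta'}]=(\omega^{-\beta\alpha'}-\omega^{-\alpha\beta'})\,U^{\alpha+\alpha'}W^{\beta+\beta'}\in\varpi A,$$
and hence $[\varpi^rA,\varpi^sA]\subset\varpi^{r+s+1}A$ for all $r,s\geq0$. By induction, an iterated bracket of $m$ elements of $A$ lies in $\varpi^{m-1}A$. Therefore
\begin{equation}\label{eq:brackets}
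\psi(X,Y)\in\varpi^{m-1}M_p(\mathcal O)\qquad\text{for all }X,Y\in A.
\end{equation}

We now choose $X$ and $Y$. Let $g(u):=\sum_{n=0}^{p-1}\ell(u^n)u^{p-n}$. By orthogonality of characters,
\begin{equation}\label{eq:trace}
\sum_{i\in\Z/p}g(\omega^i)h(\omega^i)=p\,\ell(h)\qquad\text{for all }h\in R.
\end{equation}
Put
$$X:=U-1,\qquad Y:=g(U)(1+W+\cdots+W^{p-1}).$$
Both lie in $A$. Every entry of $1+W+\cdots+W^{p-1}$ equals $1$, so $Y=\xi\eta$, where $\xi$ is the column vector with entries $g(\omega^i)$ and $\eta$ is the row vector $(1,\ldots,1)$. We have $Xe_0=0$ and $\eta e_0=1$, while \eqref{eq:trace} gives
$$\eta X^{k-1}\xi=p\,\ell\big((u-1)^{k-1}\big).$$

Consider $\eta\,\psi(X,Y)\,e_0$. Words ending in $x$ contribute nothing, since $Xe_0=0$. The word $w(k_1,\ldots,k_j)$ contributes its coefficient in $\psi$ multiplied by
$$(\eta X^{k_1-1}\xi)\cdots(\eta X^{k_j-1}\xi)(\eta e_0)=p^j\prod_{n=1}^j\ell\big((u-1)^{k_n-1}\big).$$
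Thus, by \eqref{eq:brackets},
$$p^jS_j(\psi;f_\ell)=\eta\,\psi(X,Y)\,e_0\in\varpi^{m-1}\mathcal O.$$
As $v_p(\varpi)=1/(p-1)$, the result follows.
\end{proof}

Combining this with the symmetric sum formula gives the lower bound.

\begin{thm}\label{lower}
Let $m\geq3$ and $\psi\in\cD_m$. Then
$$v_p(c(\psi))\geq\left\lceil\frac{m-1}{p-1}\right\rceil-\left\lceil\frac mp\right\rceil.$$
If $p\mid m$, the right hand side may be increased by $v_p(m/p)$.
\end{thm}

\begin{proof}
Let $j:=\lceil m/p\rceil$, so that $1\leq j<m$ and $m=(j-1)p+r$ with $1\leq r\leq p$. Take $\ell:=\ell_p+t\ell_r$. By Proposition~\ref{symmetric},
$$S_j(\psi;f_\ell)=\frac{c(\psi)}{j}\,[z^m]\big(f_{\ell_p}+tf_{\ell_r}\big)^j.$$
The coefficient of $t$ on the right is $c(\psi)\,[z^m]f_{\ell_p}^{\,j-1}f_{\ell_r}$. By Lemma~\ref{basis},
$$[z^m]f_{\ell_p}^{\,j-1}f_{\ell_r}\equiv[z^m]z^{(j-1)p+r}=1\pmod p.$$
Theorem~\ref{divisibility} therefore gives $v_p(c(\psi))\geq\frac{m-1}{p-1}-j$, and we may round up.

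If $p\mid m$, we use the constant term instead. It equals $c(\psi)/j$ multiplied by the integer $[z^m]f_{\ell_p}^{\,j}\equiv1\pmod p$, so the bound improves by $v_p(j)$.
\end{proof}

\begin{remark}
Modulo $p$, the coefficient of $t$ in $S_j(\psi;f_\ell)$ is the sum of the coefficients of the words $w(p,\ldots,p,r,p,\ldots,p)$ over all positions of $r$. For $p=2$, these words consist of at most two alternating blocks in the sense of Charlton \cite{Charlton}, as do the words in Zagier's formula. No evaluation of the individual terms is needed here.
\end{remark}

\section{An upper bound from the Galois action}

In this section $p$ is odd. The bound proved here is essentially due to Ihara \cite{Ihara02}, and the same construction is used by Sharifi \cite{Sharifi}. We include the proof because we need the exact constants.

Let $\chi$ be the $p$-adic cyclotomic character, and let $G:=\Gal(\overline\Q/\Q(\mu_{p^\infty}))$. The Galois action on the path from $0$ to $1$ attaches to each $s\in G$ an element $f_s$ of the commutator subgroup of the free pro-$p$ group $\Pi$ on two generators. Let $F^nG$ be the set of $s$ for which $f_s$ lies in the $n$th term of the lower central series of $\Pi$. For $s\in F^nG$, let $\lambda_n(s)$ be the class of $f_s$ in the weight $n$ part of $\Lie_\Z\otimes\Z_p$.

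For odd $m\geq3$, let $\kappa_m:G\to\Z_p$ be the Soul\'e character. Its reduction modulo $p^n$ is the Kummer character of
$$\prod_{0<i<p^n,\ p\nmid i}(\omega_n^i-1)^{i^{m-1}},$$
where $(\omega_n)$ is a compatible system of primitive $p^n$th roots of unity. It satisfies $\kappa_m(\tau s\tau^{-1})=\chi(\tau)^m\kappa_m(s)$ for all $\tau\in\Gal(\overline\Q/\Q)$.

\begin{thm}[Ihara, Drinfeld, Anderson, Coleman, Ihara--Kaneko--Yukinari; see \cite{IharaICM,Ihara02}]\label{galois}
\leavevmode
\begin{enumerate}
\item We have $F^3G=G$, and each $F^nG$ is a normal subgroup of $\Gal(\overline\Q/\Q)$.
\item The map $\lambda_n$ is a homomorphism $F^nG\to\cD_n\otimes\Z_p$ with kernel $F^{n+1}G$, and $\lambda_n(\tau s\tau^{-1})=\chi(\tau)^n\lambda_n(s)$ for all $\tau\in\Gal(\overline\Q/\Q)$.
\item For odd $m\geq3$ and $s\in F^mG$,
$$c(\lambda_m(s))=\pm\frac{\kappa_m(s)}{(p^{m-1}-1)\,(m-1)!}.$$
\end{enumerate}
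\end{thm}

\begin{lem}\label{surjective}
The character $\kappa_m$ is surjective if Vandiver's conjecture holds at $p$, or if $m\equiv1\pmod{p-1}$.
\end{lem}

\begin{proof}
For the first case, see Ichimura and Sakaguchi \cite{IS}. In the second, $i^{m-1}\equiv1\pmod p$ for $0<i<p$. Hence $\kappa_m$ modulo $p$ is the Kummer character of $\prod_{0<i<p}(\omega_1^i-1)=p$. As $\Q(p^{1/p})$ is not normal over $\Q$, it is not contained in $\Q(\mu_{p^\infty})$. So $\kappa_m$ is nonzero modulo $p$, and its image, being closed, is $\Z_p$.
\end{proof}

\begin{prop}\label{upper}
Let $m\geq3$ be odd, and let $a,b$ be as in \eqref{eq:ab}. If $\kappa_m$ is surjective, then
$$v_p(N_m)\leq a-b+v_p(a!/b!).$$
\end{prop}

\begin{proof}
Let $q$ be a positive integer that is a primitive root modulo $p^2$, and choose $\tau\in\Gal(\overline\Q/\Q)$ with $\chi(\tau)=q$. Choose $s_3\in G$ with $\kappa_m(s_3)=1$, and define
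$$s_{n+1}:=\tau s_n\tau^{-1}s_n^{-q^n}\qquad(3\leq n<m).$$
If $s_n\in F^nG$, then $s_{n+1}\in F^nG$ and $\lambda_n(s_{n+1})=0$, by Theorem~\ref{galois}. By induction, $s_m\in F^mG$. Also $\kappa_m(s_{n+1})=(q^m-q^n)\kappa_m(s_n)$.

Now $v_p(q^i-1)$ equals $1+v_p(i)$ if $p-1$ divides $i$, and is zero otherwise. Therefore
$$v_p(\kappa_m(s_m))=\sum_{i=1}^{m-3}v_p(q^i-1)=\sum_{h=1}^a\big(1+v_p(h)\big)=a+v_p(a!).$$
We have $v_p((m-1)!)=b+v_p(b!)$. So $c(\lambda_m(s_m))$ has valuation $a-b+v_p(a!/b!)$, and it lies in $c(\cD_m\otimes\Z_p)=N_m\Z_p$.
\end{proof}

\section{The odd primes dividing $N_m$}

It remains to compare the two bounds.

\begin{lem}\label{arithmetic}
Let $p$ be an odd prime, let $m\geq3$ be odd, and let $a,b$ be as in \eqref{eq:ab}.
\begin{enumerate}
\item We have $\lceil\frac{m-1}{p-1}\rceil-\lceil\frac mp\rceil=a-b\geq0$.
\item We have $a>b$ if and only if $m=3p+i(p-1)+i'p$ for some integers $i,i'\geq0$.
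\item The largest odd $m$ with $a=b$ is $p^2-p+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\lceil m/p\rceil=b+1$ and $\lceil\frac{m-1}{p-1}\rceil=\lfloor\frac{m-2}{p-1}\rfloor+1$. The latter equals $a+1$, because the even number $p-1$ does not divide the odd number $m-2$. If $m\geq p$, then $\frac{m-1}{p-1}\geq\frac mp$. If $m<p$, both ceilings equal $1$.

(2) The least integer $j$ with $m\leq jp$ is $b+1$, and the greatest integer $j$ with $j(p-1)+3\leq m$ is $a$. So $a>b$ if and only if
\begin{equation}\label{eq:window}
j(p-1)+3\leq m\leq jp
\end{equation}
for some integer $j$. With $n=j-3$, this reads $n(p-1)\leq m-3p\leq np$. That is, $n\geq0$ and $m-3p$ is a sum of $n$ terms, each equal to $p-1$ or $p$.

(3) For $m=p^2-p+1$, we find $a=b=p-1$. Let $m\geq p^2-p+3$ be odd, and put $j:=\lceil m/p\rceil\geq p$. We check the first inequality in \eqref{eq:window}. If $j=p$, it is our assumption on $m$. If $j=p+1$, then $m>p^2$, and as $m$ is odd, $m\geq p^2+2=j(p-1)+3$. If $j\geq p+2$, then $m\geq jp-p+1\geq j(p-1)+3$.
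\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Theorem~\ref{lower} and Lemma~\ref{arithmetic}(1).

Under the hypothesis of part (3), Lemma~\ref{surjective} and Proposition~\ref{upper} give
\begin{equation}\label{eq:both}
a-b\ \leq\ v_p(N_m)\ \leq\ a-b+v_p(a!/b!).
\end{equation}
If $a=b$, the right hand side is zero, and if $a>b$, the left hand side is positive. So $p\mid N_m$ if and only if $a>b$, and Lemma~\ref{arithmetic}(2) gives the stated criterion. The two bounds agree when no multiple of $p$ lies in $(b,a]$. This is the case if $p\geq\sqrt m+1$, since then $m<p(p-1)$ and so $a<p$.

For part (2), Lemma~\ref{arithmetic}(3) and part (1) show that $p\mid N_m$ for all odd $m>p^2-p+1$. For $m=p^2-p+1$, we have $a=b$ and $m\equiv1\pmod{p-1}$. Hence \eqref{eq:both} holds unconditionally, and $p\nmid N_m$.
\end{proof}

\begin{example}
The weights in which $\sigma_m$ can be chosen $p$-integral are
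\begin{align*}
p=3:&\quad 3,5,7;\\
p=5:&\quad 3,5,7,9,11,13,17,21;\\
p=7:&\quad 3,5,7,9,11,13,15,17,19,23,25,29,31,37,43.
\end{align*}
For instance, $\zeta(19)/5$ is an integer combination of MZVs of weight $19$, plus a rational combination of products.
\end{example}

\section{The prime $2$}

At $p=2$, the exact power follows from two known results, which we now recall. The first is a special case of Zagier's formula \cite{Zagier}, lifted to motivic MZVs by Brown \cite{Brown}. In $\cL_{2k+1}$ we have
\begin{equation}\label{eq:zagier}
\zm(3,\underbrace{2,\ldots,2}_{k-1})=2(-1)^k\big(1-2k(1-4^{-k})\big)\,\zm(2k+1).
\end{equation}
The second describes the space $\grt(\F_2)$ of solutions of Drinfeld's equations over $\F_2$.

\begin{thm}[Willwacher \cite{Willwacher}, after \cite{OpenAI}]\label{mod2}
Every $\psi\in\grt(\F_2)$ can be written uniquely as $P(x^2,y,[x,y])$, for a Lie polynomial $P(A,B,C)$. The map $\psi\mapsto P(0,B,C)$ is an isomorphism from $\grt(\F_2)$ onto the free Lie algebra on the elements $\ad_C^kB$, $k\geq1$, where $\ad_C^kB$ has weight $2k+1$.
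\end{thm}

\begin{prop}\label{two}
For odd $m\geq3$, we have $v_2(N_m)=m-2-v_2(m-1)$.
\end{prop}

\begin{proof}
Write $m=2k+1$, so that the claimed value is $2k-2-v_2(k)$. For $\psi\in\cD_m$, Theorem~\ref{DD} and \eqref{eq:zagier} give
$$(\psi\mid x(xy)^k)=\big(4k-2-4^{1-k}k\big)\,c(\psi).$$
Since $v_2(4^{1-k}k)\leq0<v_2(4k-2)$, we obtain
$$v_2(c(\psi))=2k-2-v_2(k)+v_2\big((\psi\mid x(xy)^k)\big).$$
It is therefore enough to find $\psi\in\cD_m$ with $(\psi\mid x(xy)^k)$ odd. By antisymmetry, this is the same as asking that $(\psi\mid y(yx)^k)$ be odd.

The lattice $\cD_m$ is saturated in $\Lie_\Z$, so $\cD_m/2\cD_m$ embeds in the weight $m$ part of $\grt(\F_2)$, as in \cite{Willwacher}. By Theorems~\ref{DD} and~\ref{mod2}, the two spaces have the same dimension. Hence some $\psi\in\cD_m$ is congruent, modulo $2$ and the two-sided ideal generated by $x^2$, to
$$\sum_{i=0}^k\binom ki(xy+yx)^i\,y\,(xy+yx)^{k-i}.$$
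The word $y(yx)^k$ does not contain $x^2$, so its coefficient modulo $2$ can be read off from this sum. It begins with $y^2$, so only the term $i=0$ contributes, and the coefficient is $1$.
\end{proof}

In particular, $N_m$ is odd only for $m=3$, so Theorem~\ref{main}(2) also holds for $p=2$.

\begin{cor}
As $m\to\infty$ through odd integers,
$$\liminf N_m^{1/m}\ \geq\ 2\prod_{p\ \mathrm{odd}}p^{1/(p(p-1))}\approx3.01.$$
\end{cor}

\begin{proof}
By Proposition~\ref{two}, $v_2(N_m)/m\to1$. By Theorem~\ref{main}(1), $\liminf v_p(N_m)/m\geq1/(p(p-1))$ for each odd $p$. Multiply over a finite set of primes, and then let the set grow.
\end{proof}

\begin{example}
Theorem~\ref{lower} and Proposition~\ref{two} show that $N_3,N_5,\ldots,N_{13}$ are divisible by
$$1,\quad2,\quad16,\quad144,\quad768,\quad1536$$
respectively. By Proposition~\ref{upper}, the quotients can only be divisible by primes at which Vandiver's conjecture fails.
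\end{example}

\section{Further remarks}

The proof of Theorem~\ref{lower} uses only that $\psi$ is a Lie polynomial with integer coefficients satisfying the symmetric sum formula in the single depth $\lceil m/p\rceil$. It therefore applies unchanged to Racinet's double shuffle Lie algebra \cite{Racinet}. This Lie algebra contains $\grt$, so the upper bound applies to it as well. Hence Theorem~\ref{main} remains true if $N_m$ is defined using the double shuffle equations, whether or not the two Lie algebras are equal.

For a fixed odd prime satisfying Vandiver's conjecture, \eqref{eq:both} gives
$$\frac{m}{p(p-1)}+O(1)\ \leq\ v_p(N_m)\ \leq\ \frac{m}{(p-1)^2}+O(\log m).$$
At $p=2$, Proposition~\ref{two} shows that the rate on the right is the true one. We expect the upper bound in \eqref{eq:both} to be an equality in general, but have not proved this. The first case that our bounds leave undecided is whether $v_3(N_{15})$ equals $2$ or $3$.

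\end{document}
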